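# The sharp modulus of continuity of magnetic spectral edges: Nenciu's Lipschitz conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2003 Nenciu proved that a bounded magnetic field of strength $\varepsilon$ moves the spectral edges of a generalized Harper operator by $O(\varepsilon\log(1/\varepsilon))$. He conjectured the bound $O(\varepsilon)$. We disprove the conjecture and show that the optimal modulus of continuity, in every dimension $d\ge2$, is
$$\varepsilon\sqrt{\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}}.$$
The upper bound also holds for magnetic Schrödinger and pseudodifferential operators. It is attained by a Schrödinger operator with smooth bounded fields and by the ordinary Harper operator in a non-constant field.

## 1. Introduction

### 1.1 The problem

Let $X=\mathbb Z^d$ or $\mathbb R^d$, $d\ge2$, with counting or Lebesgue measure. Let $H(x,y)=H(y,x)^*$ be a kernel whose values are bounded operators on a separable Hilbert space $\mathcal K$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, assume
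$$\|H\|_{(2)}:=\sup_x\int_X\langle x-y\rangle^2\|H(x,y)\|\,dy<\infty .$$
A *phase* is a measurable real antisymmetric function $\varphi$ on $X\times X$ such that
$$\Phi(x,y,z):=\varphi(x,y)+\varphi(y,z)+\varphi(z,x)\quad\text{satisfies}\quad|\Phi(x,y,z)|\le\langle x-y\rangle\langle y-z\rangle. \tag{1}$$
Condition (1) follows from Nenciu's *area condition*, which requires $|\Phi|$ to be at most the area of the triangle $xyz$. The main example is the flux $\varphi_B(x,y)$ of a magnetic field $B$, $|B|\le1$, through the oriented triangle $(0,x,y)$.

Let $H_t$ be the self-adjoint operator on $L^2(X;\mathcal K)$ with kernel $e^{it\varphi(x,y)}H(x,y)$, and put $E(t)=\inf\sigma(H_t)$. In general $H_t$ is not norm continuous in $t$. The following is known about $E(t)$ and the other spectral edges.

- For constant fields they are Lipschitz. Bellissard [2] proved this for translation-invariant kernels. Extensions are due to Kotani [8], Cornean [5], Cornean–Purice [7] and Cornean–Garde–Støttrup–Sørensen [6]. Reference [7] also treats slowly varying perturbations $\varepsilon B(\varepsilon x)$.
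- For general phases, Nenciu [11] obtained the modulus $\varepsilon\log(1/\varepsilon)$ for exponentially decaying kernels on $\mathbb Z^2$. Cornean–Purice [7] obtained the same modulus on $\mathbb R^d$ when $\|H\|_{(2)}<\infty$. To my knowledge this is the best previous general bound.

Nenciu conjectured that the logarithm can be removed [11, discussion after Theorem 2]. The question is recorded as open, under the name "Nenciu's Lipschitz conjecture", in [5, §1.1].

### 1.2 Results

For $R\ge16$ and $0<\varepsilon\le1/16$, put
$$\ell(R)=\sqrt{\frac{\log R}{\log\log R}},\qquad \omega(\varepsilon)=\varepsilon\,\ell(1/\varepsilon).$$

**Theorem 1.** There is $C=C(d)$ such that, for $0<|s-t|\le1/16$,
$$|E(s)-E(t)|\le C\|H\|_{(2)}\,\omega(|s-t|). \tag{2}$$
The same holds for $\sup\sigma(H_t)$. For real $z$ with $|z|\le\|H\|_{(2)}$,
$$\big|\operatorname{dist}(z,\sigma(H_s))^2-\operatorname{dist}(z,\sigma(H_t))^2\big|\le C\|H\|_{(2)}^2\,\omega(|s-t|). \tag{3}$$
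Consequently a gap of $H_t$ of width $g$ persists for $s$ near $t$, and its edges move by at most $Cg^{-1}\|H\|_{(2)}^2\,\omega(|s-t|)$.

**Corollary 2.** Let $A_0,A$ be smooth vector potentials on $\mathbb R^d$, with $dA$ and its first derivatives bounded, and let $V$ be real and bounded. When $t$ changes by a small $\varepsilon$, the bottom of the spectrum and each gap edge of $(-i\nabla-A_0-tA)^2+V$ move by $O(\omega(|\varepsilon|))$. The same holds for the self-adjoint magnetic pseudodifferential operators of [6].

**Theorem 3.** Let $d=2$. In each of the following cases there are a field $B$ with $|B|\le1$ and a constant $c>0$ with the stated property.

**(a)** There is a bounded scalar kernel on $\mathbb Z^2$, vanishing for $|x-y|>1$, such that for the phase $\varphi_B$
$$E(0)=0,\qquad E(t)\le-c\,\omega(|t|)\quad\text{for all small }t\ne0. \tag{4}$$

**(b)** There are $A_0$ and $V$ such that the bottom of the spectrum of $(-i\nabla-A_0-tA)^2+V$, with $dA=B$, satisfies (4). Here $A_0,V,B$ are smooth and bounded together with all their derivatives.

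**(c)** For the Harper kernel $H(x,y)=-\mathbf 1_{|x-y|=1}$ and the phase $\varphi_B$, there is a compact interval $J$ such that
$$\sup_{t,\,t+\varepsilon\in J}|E(t+\varepsilon)-E(t)|\ge c\,\omega(\varepsilon)\quad\text{for all small }\varepsilon>0.$$

Parts (a) and (c) each disprove the conjecture. Adding free variables shows that $\omega$ is optimal in every dimension $d\ge2$.

### 1.3 Method

The starting point is the idea of [6]: a cell-by-cell gauge transformation turns a magnetic operator into a generalized Hofstadter matrix, whose only singular dependence on the field is a scalar phase. This reduces the problem to finite scalar matrices. The derivative of the lowest eigenvalue of such a matrix is the pairing of the vector potential with the ground-state current. Minimality of the ground state imposes inequality (5) below on this current. The upper bounds then follow from the next theorem.

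**Theorem 4.** Let $\rho$ be a finite positive measure and $j$ a finite $\mathbb R^d$-valued measure, both supported in a ball of radius $R\ge16$. Suppose that
$$\Big|\int f\,\nabla g\cdot dj\Big|\le\|\nabla f\|_{L^2(\rho)}\|\nabla g\|_{L^2(\rho)}\qquad\text{for all real smooth }f,g. \tag{5}$$
If $A$ is smooth and $B=dA$ satisfies $|B|,|\nabla B|\le1$ on $\mathbb R^d$, then
$$\Big|\int A\cdot dj\Big|\le C(d)\,\ell(R)\,\rho(\mathbb R^d).$$

The proof borrows correctors from homogenization theory. It also uses a quantitative analogue of the tangent space of a measure of Bouchitté–Buttazzo–Seppecher [3]. The nested oscillations in the counterexamples are inspired by the work of Burago–Kleiner [4] and McMullen [9] on the Jacobian equation; see also Takáč [12].

Inner products are antilinear in the first argument. Repeated coordinate indices $\alpha,\beta,\nu$ are summed.

## 2. Proof of Theorem 4

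### 2.1 Normalization and scales

Taking $f=1$ in (5) gives $\operatorname{div}j=0$. Inequality (5) is preserved if we mollify $j$ and $\rho$ with the same mollifier, or if we increase $\rho$. It is also preserved if we push both measures forward by $x\mapsto x/(2R)$ and multiply $j$ by $2R$. The pairing is then unchanged if $A$ is replaced by $A(2Rx)/(2R)$.

After a translation and multiplication by constants, we may therefore assume the following. The set $D$ is the unit ball, $\rho$ is a smooth positive probability density on $\overline D$, and $j\in C_c^\infty(D;\mathbb R^d)$. The field satisfies $|B|\le1$ and $|\nabla B|\le2R$. Writing $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D,\rho)$,
$$\Omega(f,g):=\int f\,j\cdot\nabla g\quad\text{satisfies}\quad|\Omega(f,g)|\le\tfrac12\|\nabla f\|\,\|\nabla g\|. \tag{6}$$
The bilinear form $\Omega$ is antisymmetric, and (6) extends to complex $f,g\in H^1(D)$.

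Set
$$p=20,\qquad n=M^{6p},\qquad \Lambda=M^5,\qquad \lambda_k=M^k\quad(k\in\mathbb Z),$$
where $M\ge2$ is the least integer for which $M^n\ge R$. Minimality gives $n\le C\ell(R)^2$. So it suffices to prove $|\int j\cdot A|\le C\sqrt n$. In this section constants depend only on $d$, and in particular not on $M$.

**Decomposition of the potential.** Write $B_{\beta\alpha}=\partial_\beta A_\alpha-\partial_\alpha A_\beta$. Fix a smooth compactly supported probability density $\phi$, and put
$$A^k(x)=\int\phi(z)A(x+z/\lambda_k)\,dz.$$
Then $|dA^k|\le C$ and $|\nabla dA^k|\le C\lambda_k$. Since $z_\beta\partial_\beta A_\alpha=z_\beta B_{\beta\alpha}+\partial_\alpha(z\cdot A)$, the difference $A^{k+1}-A^k$ equals, up to a gradient,
$$a^k_\alpha(x)=-\int_{1/\lambda_{k+1}}^{1/\lambda_k}\int\phi(z)\,z_\beta B_{\beta\alpha}(x+rz)\,dz\,dr.$$
Moving derivatives onto $\phi(z)z_\beta$ gives
$$\|\nabla^sa^k\|_\infty\le C_sM^s\lambda_k^{s-1}\quad(s\ge0),\qquad\text{and also}\qquad |da^k|\le C. \tag{7}$$

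The same formula, integrated over $0<r<1/\lambda_n$, shows that $A-A^n$ is gauge equivalent to a vector field with derivative bounded by $CR/\lambda_n\le C$. On $D$, the transverse gauge for $A^0$ also has derivative bounded by $C$. Any vector field $a$ satisfies $|\int j\cdot a|=|\Omega(a_\alpha,x_\alpha)|\le C\|\nabla a\|$. Hence
$$\Big|\int j\cdot(A-A^n)\Big|+\Big|\int j\cdot A^0\Big|\le C. \tag{8}$$

**Correctors.** The Hermitian form
$$Q(f,g)=\langle\nabla f,\nabla g\rangle+i\,\Omega(\bar f,g)$$
satisfies $\frac12\|\nabla f\|^2\le Q(f,f)\le\frac32\|\nabla f\|^2$. It is therefore closed on $H^1(D)$. Let $L\ge0$ be its operator in $L^2(D,\rho)$. Acting componentwise on the coordinate map $x$, define
$$y^k=\lambda_k^2(\lambda_k^2+L)^{-1}x,\qquad w^k=y^k-x.$$
Then
$$Q(f,y^k_\alpha)=-\lambda_k^2\langle f,w^k_\alpha\rangle\qquad(f\in H^1(D)). \tag{9}$$
Define the real functions $\tilde y^k,\tilde w^k$ in the same way from the form $\langle\nabla f,\nabla g\rangle$.

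The spectral theorem gives
$$\|\nabla y^k\|\le C,\qquad\sum_{k\in\mathbb Z}\Big(\lambda_k^2\|w^k\|^2+\|\nabla(y^{k+1}-y^k)\|^2\Big)\le C.$$
Indeed, $Q(x_\alpha,x_\alpha)=d$. For each $u\ge0$ we have $\sum_k\lambda_k^2u/(\lambda_k^2+u)^2\le C$, and the sequence $\lambda_k^2/(\lambda_k^2+u)$ is monotone with values in $[0,1]$. The same estimates hold with tildes. Thus the numbers $\delta_k\ge0$ defined by
$$\delta_k^2=\sum_{|l-k|\le p+1}\Big(\lambda_l^2\|w^l\|^2+\lambda_l^2\|\tilde w^l\|^2+\|\nabla(y^{l+1}-y^l)\|^2+\|\nabla(\tilde y^{l+1}-\tilde y^l)\|^2\Big)$$
satisfy
$$\sum_k\delta_k^2\le C. \tag{10}$$

### 2.2 A corrected pairing

In this subsection $A$ is any smooth real vector field and $B=dA$. For $w\in H^1(D;\mathbb C^d)$ and $y=x+w$, define
$$I(A,w)=\int j\cdot A+\operatorname{Re}\Omega\big(B_{\beta\alpha}\bar w_\beta,\;x_\alpha+\tfrac12w_\alpha\big)+\frac12\int\rho\,B_{\beta\alpha}\operatorname{Im}(\nabla\bar y_\beta\cdot\nabla y_\alpha).$$
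This expression is linear in $A$ and vanishes when $A$ is a gradient. Also $I(A,0)=\int j\cdot A$.

**Lemma 5.** Suppose $\|\nabla w\|,\|\nabla w'\|\le C$. Then
$$|I(A,w)-I(A,w')|\le C\|B\|_\infty\|\nabla(w-w')\|+C\|\nabla B\|_\infty(\|w\|+\|w'\|). \tag{11}$$
Moreover, with $T_\alpha=A_\alpha+w_\beta\partial_\beta A_\alpha$,
$$|I(A,w)-\operatorname{Im}Q(T_\alpha,y_\alpha)|\le C\|\nabla^2A\|_\infty\|w\|. \tag{12}$$

*Proof.* For (11), replace $w$ by $w'$ in one slot at a time, and use (6) and the product rule.

For (12), write
$$\operatorname{Im}Q(T_\alpha,y_\alpha)=\operatorname{Im}\langle\nabla T_\alpha,\nabla y_\alpha\rangle+\operatorname{Re}\Omega(\bar T_\alpha,y_\alpha).$$
We have $\nabla T_\alpha=\partial_\beta A_\alpha\nabla y_\beta+w_\beta\nabla\partial_\beta A_\alpha$. Since $\operatorname{Im}(\nabla\bar y_\beta\cdot\nabla y_\alpha)$ is antisymmetric in $\alpha,\beta$, the first term on the right equals the last term of $I$, up to the permitted error. Next,
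$$\Omega(\bar T_\alpha,y_\alpha)=\int j\cdot A+\Omega(A_\alpha,w_\alpha)+\Omega(\bar w_\beta\partial_\beta A_\alpha,x_\alpha)+\Omega(\bar w_\beta\partial_\beta A_\alpha,w_\alpha).$$
Antisymmetry gives $\Omega(A_\alpha,w_\alpha)=-\Omega(w_\beta\partial_\alpha A_\beta,x_\alpha)$. So the two middle terms have total real part $\operatorname{Re}\Omega(B_{\beta\alpha}\bar w_\beta,x_\alpha)$.

In the last term write $\partial_\beta A_\alpha=\frac12B_{\beta\alpha}+S_{\alpha\beta}$ with $S$ symmetric. The $B$ part supplies the remaining term of $I$. The $S$ part is
$$\operatorname{Re}\Omega(S_{\alpha\beta}\bar w_\beta,w_\alpha)=-\frac12\int\bar w_\beta w_\alpha\,j\cdot\nabla S_{\alpha\beta}.$$
Fix one summand, and write it with $f=\bar w_\beta$, $g=w_\alpha$, $S=S_{\alpha\beta}$. For $r>0$,
$$r\Big|\int fg\,j\cdot\nabla S\Big|=|\Omega(e^{-irS}f,e^{irS}g)-\Omega(f,g)|\le\big(\|\nabla w\|+r\|\nabla S\|_\infty\|w\|\big)^2.$$
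Choose $r=(\|\nabla S\|_\infty\|w\|)^{-1}$; if this product vanishes there is nothing to prove. This gives (12). ∎

### 2.3 A gauge adapted to $\rho$

The potential $a^k$ spans about $\log M$ dyadic scales. The next lemma says that, in a suitable gauge, it can nevertheless be approximated with bounded energy on average over $k$. This is the source of the factor $\log\log R$.

**Lemma 6.** For $0\le k<n$ there are a smooth real vector field $\hat a^k$, differing from $a^k$ by a gradient, and $h^k\in H^1(D;\mathbb R^d)$, such that
$$\|\nabla^s\hat a^k\|_\infty\le C\Lambda\lambda_k^{s-1}\quad(s=0,1,2),\qquad\|h^k-\hat a^k\|\le\frac{C\Lambda\delta_k}{\lambda_{k+p}},\qquad\sum_{k=0}^{n-1}\|\nabla h^k\|^2\le Cn.$$

*Proof.* Sums over $k$ run over $0\le k<n$.

**Step 1: the corrector gradient is nearly constant at most scales.** Let $\mathcal D_l$ be the grid of cubes of side $M^{-l}$ with a vertex at $\xi$. These grids are nested. Let $\mathcal N_k$ be the set of points within distance $M^{-k}$ of a face of a cube of $\mathcal D_{k-p}$. By averaging over $\xi\in[0,M^p)^d$, we can fix $\xi$ so that
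$$\sum_k\rho(\mathcal N_k)\le2d\,nM^{-p}.$$

Let $\mathbb E_l$ be conditional expectation on $\mathcal D_l$ with respect to $\rho$. Put
$$F^k_{\beta\nu}=\partial_\nu\tilde y_\beta^{k+p},\qquad\mu_k=\|(\mathbb E_{k+p}-\mathbb E_{k-p})F^k\|.$$
Divide $\{0,\dots,n-1\}$ into intervals of length $N=M^{2p}$. If $k$ lies in such an interval $\mathcal J$, with first element $k_0$, then
$$\mu_k\le\|(\mathbb E_{k+p}-\mathbb E_{k-p})F^{k_0}\|+\sum_{l\in\mathcal J}\delta_l.$$
By orthogonality of martingale differences, the first terms sum over $\mathcal J$ to at most $C\sqrt N$. With (10), this gives
$$\sum_k\mu_k\le Cn/\sqrt N+CN\sqrt n\le CnM^{-p}.$$
Hence the numbers $\eta_k=M^{-p}+\delta_k+\mu_k+\rho(\mathcal N_k)$ satisfy
$$\eta_k\le C,\qquad\sum_k\sqrt{\eta_k}\le CnM^{-p/2}=Cn\Lambda^{-2}. \tag{13}$$
It therefore suffices to arrange $\|\nabla h^k\|^2\le C+C\Lambda^2\sqrt{\eta_k}$.

**Step 2: two weak estimates.** Fix $k$. Dilate space by $\lambda_k$, push $\rho$ forward, and multiply all vector fields and correctors by $\lambda_k$. Their gradients are unchanged, and so is $\eta_k$. Thus we may assume $\lambda_k=1$.

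Write $a=a^k$, $\eta=\eta_k$, $w=\tilde w^{k+p}$, $y=x+w$, $F=F^k$ and $\bar F=\mathbb E_{k-p}F$. Then
$$|a|+|da|\le C,\qquad\|a\|_{C^5}\le C\Lambda,\qquad\|w\|\le M^{-p}\delta_k\le\eta.$$
The cubes of $\mathcal D_{k+p}$ now have side $M^{-p}$. So for any smooth matrix field $G$,
$$\Big|\int\rho\,(F-\bar F)_{\beta\nu}G_{\beta\nu}\Big|\le CM^{-p}\|\nabla G\|_\infty+\mu_k\|G\|_\infty\le C\eta\|G\|_{C^1}. \tag{14}$$
For a smooth real vector field $f$, the real version of (9) gives
$$\int\rho\,F_{\beta\nu}\partial_\nu f_\beta=\langle\nabla f,\nabla(\tilde y^{k+p}-\tilde y^k)\rangle-\langle f,\tilde w^k\rangle=O(\delta_k\|f\|_{C^1}).$$
Combining this with (14),
$$\Big|\int\rho\,\bar F_{\beta\nu}\partial_\nu f_\beta\Big|\le C\eta\|f\|_{C^2}. \tag{15}$$

For a smooth real vector field $v$, substituting $\nabla y_\beta=\nabla x_\beta+\nabla w_\beta$ in one factor gives
$$\|v_\beta\nabla y_\beta\|^2=\int\rho\,v\cdot Fv+\langle\nabla(v_\alpha v_\beta w_\beta),\nabla y_\alpha\rangle-\int\rho\,w_\beta\nabla(v_\alpha v_\beta)\cdot\nabla y_\alpha.$$
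By the real version of (9), the middle term equals $-M^{2p}\|v\cdot w\|^2\le0$. Using (14) again,
$$\|v_\beta\nabla y_\beta\|^2\le\int\rho\,v\cdot\bar Fv+C\eta\|v\|_{C^1}^2. \tag{16}$$

**Step 3: a partial Coulomb gauge.** Let $P\in\mathcal D_{k-p}$ meet $D$, and let $\bar F_P$ be the value of $\bar F$ on $P$. Let $\Pi=\Pi_P$ be the spectral projection of $\bar F_P^{\top}\bar F_P$ for $[\eta,\infty)$. By the singular value decomposition,
$$|\bar F_P(1-\Pi_P)|\le C\sqrt\eta,\qquad\Pi_P=N_P\bar F_P\quad\text{for a matrix with }|N_P|\le C/\sqrt\eta. \tag{17}$$
Put $\Delta_\Pi=\operatorname{div}\Pi\nabla$ and
$$\chi_P=(1-\Delta_\Pi)^{-1}\operatorname{div}(\Pi a),\qquad a^P=a+\nabla\chi_P,\qquad Z^P=(a^P\cdot\nabla)a^P.$$
The operator $(1-\Delta_\Pi)^{-1}=\int_0^\infty e^{-r}e^{r\Delta_\Pi}dr$ is convolution with a probability measure. Hence $\|\chi_P\|_{C^4}\le C\Lambda$ and $\|Z^P\|_{C^2}\le C\Lambda^2$.

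By construction, $\operatorname{div}(\Pi a^P)=\chi_P$. Using also $\partial_\nu a^P_\alpha=(da)_{\nu\alpha}+\partial_\alpha a^P_\nu$, we obtain
$$\sum_\alpha|\Pi\nabla a^P_\alpha|^2=\Pi_{\beta\nu}\,\partial_\beta a^P_\alpha\,(da)_{\nu\alpha}+\operatorname{div}(\Pi Z^P)-a^P\cdot\nabla\chi_P.$$
The first term on the right is at most half the left side plus $C$. The last term is $-a^P\cdot(a^P-a)\le|a|^2/4$. Therefore
$$\sum_\alpha|\Pi_P\nabla a^P_\alpha|^2\le C+2\operatorname{div}(\Pi_PZ^P). \tag{18}$$

Choose smooth cutoffs $0\le\zeta_P\le1$, supported in the interior of $P$, equal to $1$ on $P\setminus\mathcal N_k$, and with $\|\zeta_P\|_{C^4}\le C$. Apply (15) to $f=\sum_P\zeta_PN_P^\top Z^P$. By (17),
$$\Big|\sum_P\int\rho\operatorname{div}(\zeta_P\Pi_PZ^P)\Big|\le C\Lambda^2\sqrt\eta.$$
The terms containing $\nabla\zeta_P$ are supported in $\mathcal N_k$ and contribute $O(\Lambda^2\eta)$. Multiplying (18) by $\rho\zeta_P$ and integrating therefore gives
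$$\sum_{P,\alpha}\int\rho\,\zeta_P|\Pi_P\nabla a^P_\alpha|^2\le C+C\Lambda^2\sqrt\eta. \tag{19}$$

**Step 4: the remaining directions.** Define
$$\hat a=a+\nabla\sum_P\zeta_P\chi_P,\qquad v^\alpha=\sum_P\zeta_P(1-\Pi_P)\nabla a^P_\alpha,\qquad h_\alpha=\hat a_\alpha+v^\alpha\cdot w.$$
We have $\|\hat a\|_{C^2}+\|v^\alpha\|_{C^1}\le C\Lambda$. This gives the first two assertions of the lemma. Finally,
$$\nabla h_\alpha=(\nabla\hat a_\alpha-v^\alpha)+v^\alpha_\beta\nabla y_\beta+w_\beta\nabla v^\alpha_\beta.$$
The first term equals $\Pi_P\nabla a^P_\alpha$ on $P\setminus\mathcal N_k$, where (19) applies, and it is $O(\Lambda)$ on $\mathcal N_k$. The second has squared norm at most $C\Lambda^2\sqrt\eta$, by (16) and (17). The third has norm at most $C\Lambda\eta$. Thus $\|\nabla h\|^2\le C+C\Lambda^2\sqrt\eta$, as required. ∎

### 2.4 Summation over scales

Put $I_k=I(A^k,w^{k+p})$. By (11) with $w'=0$,
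$$\Big|I_k-\int j\cdot A^k\Big|\le C. \tag{20}$$
By (11), linearity and gauge invariance,
$$I_{k+1}-I_k=I(\hat a^k,w^{k+p})+O(\delta_k).$$
Let $T=\hat a^k+(w^{k+p}\cdot\nabla)\hat a^k$, and extend $Q$ to vector fields by summing over components. Since $\Lambda M^{-p}\le1$, (12) gives
$$I_{k+1}-I_k=\operatorname{Im}Q(T,y^{k+p})+O(\delta_k).$$
Now split
$$Q(T,y^{k+p})=Q(T-h^k,y^{k+p})+Q(h^k,y^{k+p}-y^{k-p})+Q(h^k,y^{k-p}).$$
Lemma 6 gives $\|T-h^k\|\le C\Lambda\delta_k/\lambda_{k+p}$ and $\|h^k\|\le C\Lambda/\lambda_k$. By (9), the first term is $O(\Lambda\delta_k^2)$ and the third is $O(\Lambda M^{-p}\delta_k)$. The second is $O(\|\nabla h^k\|\delta_k)$. By (10), Lemma 6 and Cauchy–Schwarz,
$$|I_n-I_0|\le C\sum_{k=0}^{n-1}\Big((1+\|\nabla h^k\|)\delta_k+\Lambda\delta_k^2\Big)\le C(\sqrt n+\Lambda)\le C\sqrt n.$$
Together with (8) and (20), this proves Theorem 4. ∎

## 3. The spectral upper bounds

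### 3.1 Proof of (2)

Absorb $e^{it\varphi}$ into $H$ and normalize $\|H\|_{(2)}=1$. Replacing $\varphi$ by $-\varphi$ if necessary, it suffices to compare $E(\varepsilon)$ with $E(0)$ for $0<\varepsilon\le1/16$.

**Reduction to scalar matrices.** If $X=\mathbb R^d$, let $\mathbf 1_\gamma$ be the indicator of the unit cell centred at $\gamma\in\mathbb Z^d$. Following [6], let $U_\varepsilon$ be multiplication by $e^{-i\varepsilon\varphi(x,\gamma)}$ on that cell. For $x,y$ in the cells of $\gamma,\gamma'$,
$$\varphi(x,y)-\varphi(x,\gamma)+\varphi(y,\gamma')-\varphi(\gamma,\gamma')=\Phi(x,y,\gamma')+\Phi(\gamma,x,\gamma')=O(\langle x-y\rangle).$$
By the Schur test, $U_\varepsilon H_\varepsilon U_\varepsilon^*$ is within $C\varepsilon$ in norm of the block matrix $(e^{i\varepsilon\varphi(\gamma,\gamma')}H_{\gamma\gamma'})$, where $H_{\gamma\gamma'}=\mathbf 1_\gamma H\mathbf 1_{\gamma'}$. If $X=\mathbb Z^d$, the operator already has this form.

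Choose a unit vector $e_\gamma$ in each fibre and put $h_{\gamma\gamma'}=\langle e_\gamma,H_{\gamma\gamma'}e_{\gamma'}\rangle$. Every vector has the form $(f_\gamma e_\gamma)$ for some such choice. So the bottom of the spectrum of the block matrix is the infimum, over all choices, of that of the scalar matrix $h^t=(e^{it\varphi(x,y)}h_{xy})_{x,y\in\mathbb Z^d}$. The Schur test gives, uniformly in the choice,
$$\sum_{x,y}\langle x-y\rangle^2|h_{xy}||f_x||f_y|\le C\|f\|_{\ell^2}^2. \tag{21}$$
It thus suffices to treat scalar Hermitian matrices satisfying (21).

**Reduction to finite matrices.** Put $R=1/\varepsilon$. Fix a real smooth $g$ supported in the unit ball with $\int g^2=1$, and let $g_z(x)=R^{-d/2}g((x-z)/R)$. Then
$$\int g_z(x)g_z(y)\,dz=1-\frac12\int|g_z(x)-g_z(y)|^2dz=1+O(|x-y|^2/R^2).$$
By (21), $\int\langle g_zf,h^tg_zf\rangle\,dz=\langle f,h^tf\rangle+O(R^{-2})\|f\|^2$. Let $e_z(t)$ be the lowest eigenvalue of the compression of $h^t$ to the ball of radius $R$ about $z$. It follows that
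$$0\le\inf_ze_z(t)-\inf\sigma(h^t)\le CR^{-2}.$$
Each $e_z$ is Lipschitz in $t$. So it remains to show $|e_z'(t)|\le C\ell(R)$ wherever the derivative exists.

**The ground-state current.** At such a point let $\psi$ be a normalized lowest eigenvector. For $x,y$ in the ball put
$$K_{xy}=\bar\psi_x\,(h^t-e_z(t))_{xy}\,\psi_y,\qquad J_{xy}=\operatorname{Im}K_{xy}.$$
The function $s\mapsto\langle\psi,h^s\psi\rangle-e_z(s)$ is minimal at $s=t$. Hence
$$e_z'(t)=-\sum_{x,y}\varphi(x,y)J_{xy}. \tag{22}$$
The matrix $K$ is positive semidefinite and its row sums vanish. Testing it on $f\pm ig$, with $f,g$ real, gives
$$\Big|\sum J_{xy}f_x(g_y-g_x)\Big|\le\frac14\sum|K_{xy}|\big(|f_x-f_y|^2+|g_x-g_y|^2\big). \tag{23}$$
Define measures carried by the oriented segments $[x,y]$:
$$\int A\cdot dj=\sum J_{xy}\int_{[x,y]}A,\qquad\int G\,d\rho=\sum|K_{xy}||x-y|^2\int_0^1G(x+r(y-x))\,dr.$$
By (21), $\rho(\mathbb R^d)\le C$. On each segment, $|\int f\,dg-f_x(g_y-g_x)|\le\int|df|\int|dg|$. Together with (23), this bounds $|\int f\nabla g\cdot dj|$ by $C(\|\nabla f\|^2_{L^2(\rho)}+\|\nabla g\|^2_{L^2(\rho)})$. Replacing $(f,g)$ by $(rf,g/r)$ and optimizing shows that $j/C$ satisfies (5).

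**A smooth potential for the phase.** Take a smooth partition of unity $\chi_u=\chi(\cdot-u)$, $u\in\mathbb Z^d$, with $\operatorname{supp}\chi\subset(-1,1)^d$. Put $A=\sum_{u,v}\varphi(u,v)\chi_u\nabla\chi_v$. For each $x\in\mathbb Z^d$,
$$A=\nabla\sum_v\varphi(x,v)\chi_v+\sum_{u,v}\Phi(x,u,v)\chi_u\nabla\chi_v.$$
Using this identity near $x$, together with (1), gives $|dA|+|\nabla dA|\le C$ everywhere. Integrating it along $[x,y]$ gives
$$\int_{[x,y]}A=\varphi(x,y)+O(\langle x-y\rangle^2).$$
By (21), (22) and Theorem 4,
$$|e_z'(t)|\le C+\Big|\int A\cdot dj\Big|\le C\ell(R).$$
This proves (2). For the top of the spectrum, replace $H$ by $-H$. ∎

### 3.2 Gap edges

We pass to a quadratic polynomial of the operator, as in Beckus–Bellissard [1]. We have $\|H^2\|_{(2)}\le2\|H\|_{(2)}^2$. By (1) and the Schur test, $\|(H_\varepsilon)^2-(H^2)_\varepsilon\|\le\varepsilon\|H\|_{(2)}^2$. Since
$$\operatorname{dist}(z,\sigma(H_\varepsilon))^2=z^2+\inf\sigma\big((H_\varepsilon)^2-2zH_\varepsilon\big),$$
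estimate (3) follows by applying (2) to the kernel of $H^2-2zH$.

Given a gap of width $g$, apply (3) at its two trisection points. Their distances to the perturbed spectrum are $g/3+O(g^{-1}\|H\|_{(2)}^2\omega(\varepsilon))$. For small $\varepsilon$, each of the two resulting spectrum-free intervals contains the inner endpoint of the other. Their outer endpoints are therefore the new gap edges. This completes the proof of Theorem 1. ∎

### 3.3 Proof of Corollary 2

Here constants may depend on the operator. The phases satisfy (1) after division by a constant.

For the Schrödinger operator $\mathcal H_t$ we may take $t=0$. We use a block version of Nenciu's parametrix [10]. Put $P=-i\nabla-A_0$ and $G=(\mathcal H_0+\lambda)^{-1}$, with $\lambda$ large. The Combes–Thomas estimate, obtained by conjugating the quadratic form with exponential weights, gives
$$\|\mathbf 1_{\gamma'}G\mathbf 1_\gamma\|+\|\mathbf 1_{\gamma'}PG\mathbf 1_\gamma\|\le Ce^{-|\gamma-\gamma'|}.$$
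Let $\varphi(x,y)=\int_{[y,x]}A$. The potential $a_\gamma=A-\nabla\varphi(\cdot,\gamma)$ is the transverse gauge centred at $\gamma$, so $|a_\gamma|+|\nabla a_\gamma|\le C\langle x-\gamma\rangle$. Moreover,
$$\mathcal H_\varepsilon\, e^{i\varepsilon\varphi(\cdot,\gamma)}=e^{i\varepsilon\varphi(\cdot,\gamma)}\big((P-\varepsilon a_\gamma)^2+V\big).$$
Put $S=\sum_\gamma e^{i\varepsilon\varphi(\cdot,\gamma)}Ge^{-i\varepsilon\varphi(\cdot,\gamma)}\mathbf 1_\gamma$. The block Schur test gives $(\mathcal H_\varepsilon+\lambda)S=1+O(\varepsilon)$. On the cell of $\gamma'$ we have $\varphi(x,\gamma)-\varphi(x,\gamma')=\varphi(\gamma',\gamma)+O(\langle\gamma-\gamma'\rangle)$. Hence, in norm,
$$U_\varepsilon(\mathcal H_\varepsilon+\lambda)^{-1}U_\varepsilon^*=\big(e^{i\varepsilon\varphi(\gamma',\gamma)}\mathbf 1_{\gamma'}G\mathbf 1_\gamma\big)_{\gamma',\gamma}+O(\varepsilon).$$
Theorem 1 and spectral mapping give the claim.

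The operators of [6] have kernels $(2\pi)^{-d}e^{it\varphi_B(x,y)}\int e^{i\xi\cdot(x-y)}a(x,y,\xi)\,d\xi$. There $B$ is bounded with all its derivatives, and all derivatives of $a$ are $O(\langle x-y\rangle^{N_0})$ for a fixed $N_0$. By [6, Theorem 1.1(1)], for $t\in[0,t_{\max}]$ such an operator is unitarily equivalent to a matrix $(e^{it\varphi_B(\gamma,\gamma')}\mathcal A_{\gamma\gamma',t})$ satisfying, for every $N$,
$$\|\mathcal A_{\gamma\gamma',t}\|\le C_N\langle\gamma-\gamma'\rangle^{-N},\qquad\|\mathcal A_{\gamma\gamma',t}-\mathcal A_{\gamma\gamma',s}\|\le C_N|t-s|\langle\gamma-\gamma'\rangle^{-N}.$$
Freezing the entries $\mathcal A_{\gamma\gamma',t}$ costs $O(|t-s|)$ in norm, and Theorem 1 applies. ∎

## 4. Extremal currents

From now on $d=2$. A current $j=(\partial_2m,-\partial_1m)$ satisfies $\int j\cdot A=\int mB$. So we seek a function $m$ obeying (5) whose $L^1$ norm is large.

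**Proposition 7.** For every $n\ge1$ there are smooth real functions $m_n$ and $\rho_n\ge0$, supported in $\{1\le|x|\le2\}$ and $\{3/4\le|x|\le9/4\}$ respectively, such that
$$\Big|\int m_n\,df\wedge dg\Big|\le\|\nabla f\|_{L^2(\rho_n)}\|\nabla g\|_{L^2(\rho_n)} \tag{24}$$
for all real locally Lipschitz $f,g$. With $\Lambda_n=(4n)^{n+1}$, they satisfy
$$\int\rho_n\le C,\qquad\int|m_n|\ge c\sqrt n,\qquad\|m_n\|_{C^s}+\|\rho_n\|_{C^s}\le C_s\Lambda_n^{s+1}.$$

*Proof.* Use polar coordinates $(r,\theta)$ and put $b=4n$. Let $E_k$ be the set of $r\in[1,2)$ whose first $k$ base-$b$ digits after the point are even. It is a union of intervals of length $b^{-k}$, and $|E_k|=2^{-k}$. Define
$$d\nu_k=2^k\mathbf 1_{E_k}(r)\,dr\,d\theta,\qquad\nu=\nu_{n+1}+\frac1n\sum_{k=1}^n\nu_k,$$
and write $\|\cdot\|_k$ for the norm of $L^2(\nu_k)$.

Fix a smooth 1-periodic function $0\le\beta\le1$ that vanishes near the integers and equals $1$ on $[1/4,3/4]$. Set
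$$m^{(k)}=2^k\mathbf 1_{E_k}(r)\,\beta(b^kr)\cos(b^k\theta),\qquad m_n=n^{-1/2}\sum_{k=1}^nm^{(k)}.$$
These functions are smooth, and $|\nabla m^{(k)}|\le Cb^k2^k\mathbf 1_{E_k}$.

**The $L^1$ norm.** Pairing with $\cos(b^k\theta)$ gives, for $r\in E_k$,
$$\int|m_n|\,d\theta\ge\pi n^{-1/2}2^k\beta(b^kr).$$
The disjoint sets $E_k\setminus E_{k+1}$ each contain a subset of length $2^{-k}/4$ on which $\beta(b^kr)=1$. Hence $\int|m_n|\ge\pi\sqrt n/4$.

**The Jacobian inequality.** Let $f,g$ be smooth. Let $P_k$ project onto the angular frequencies $|q|\ge b^k/2$. The Jacobian of $(1-P_k)f$ and $(1-P_k)g$ contains only frequencies $|q|<b^k$, so it integrates to zero against $m^{(k)}$. Integrating the remaining two terms by parts gives
$$\Big|\int m^{(k)}df\wedge dg\Big|\le Cb^k\big(\|P_kf\|_k\|\nabla g\|_k+\|\nabla f\|_k\|P_kg\|_k\big). \tag{25}$$

Divide $E_k$ into consecutive intervals $J$ of length $2b^{-k-1}$. Each contains exactly one interval of $E_{k+1}$, so $\nu_k$ and $\nu_{n+1}$ give it the same mass. For $r,r'\in J$,
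$$|u(r)|^2\le2|u(r')|^2+2|J|\int_J|\partial_ru|^2.$$
Take $u=P_kf$, and average $r$ with respect to $\nu_k$ and $r'$ with respect to $\nu_{n+1}$. Summing over $J$ and integrating in $\theta$ gives
$$b^{2k}\|P_kf\|_k^2\le2b^{2k}\|P_kf\|_{n+1}^2+8b^{-2}\|\nabla f\|_k^2.$$
Since $\sum_kb^{2k}\mathbf 1_{|q|\ge b^k/2}\le Cq^2$ and $b^{-2}\le1/n$, Parseval's identity in $\theta$ yields
$$\sum_{k=1}^nb^{2k}\|P_kf\|_k^2\le C\|\nabla f\|_{L^2(\nu)}^2.$$
Summing (25) by Cauchy–Schwarz, we obtain
$$\Big|\int m_n\,df\wedge dg\Big|\le C\|\nabla f\|_{L^2(\nu)}\|\nabla g\|_{L^2(\nu)}.$$

Finally, replace each $\mathbf 1_{E_k}$ in $\nu$ by a smooth majorant that is supported in the $b^{-k}$-neighbourhood of $E_k$ and has $C^s$ norm at most $C_sb^{ks}$. Let $\rho_n$ be a large absolute multiple of the resulting density. All the stated bounds follow, and (24) extends to Lipschitz functions by approximation. ∎

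## 5. Proof of Theorem 3

For large $R$, let $n$ be the largest integer with $\Lambda_n\le R^{1/6}$. Then $\sqrt n\asymp\ell(R)$. The functions $m^R=m_n(\cdot/R)$ and $\rho^R=\rho_n(\cdot/R)$ satisfy (24), which is scale invariant. They also satisfy
$$\int\rho^R\le CR^2,\qquad\int|m^R|\ge cR^2\ell(R),\qquad|\nabla^sm^R|+|\nabla^s\rho^R|\le C_sR^{-2s/3}\quad(s\ge1). \tag{26}$$

Put $R_l=8^l$ for $l\ge l_0$, with $l_0$ large. For (a) and (b) define
$$\rho=1+\sum_l\rho^{R_l},\qquad m=\sum_lm^{R_l},\qquad B=\sum_l(-1)^l\tanh m^{R_l}.$$
Summands with different $l$ have disjoint supports. Hence $|B|\le1$, and for compactly supported Lipschitz $u=f+ig$,
$$2\Big|\int m\,df\wedge dg\Big|\le\int\rho|\nabla u|^2. \tag{27}$$

Fix a real smooth cutoff $\chi$, supported in $\{1/2<|x|<3\}$ and equal to $1$ on $\{3/4\le|x|\le9/4\}$. For $R=R_l$ our trial function is
$$\psi^R=\sqrt\rho\;\chi(\cdot/R).$$
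Its support meets only the $l$-th annulus. Its squared norm is comparable to $R^2$, both in $L^2(\mathbb R^2)$ and in $\ell^2(\mathbb Z^2)$.

Given a small $t\ne0$, choose $R=R_l$ with $(-1)^lt<0$ and $1\le|t|R^2<8^4$. Since $u\tanh u\ge|u|-1$,
$$t\int m^RB\le-c\,\ell(R),\qquad\text{and}\qquad R^{-2}\ell(R)\asymp\omega(|t|). \tag{28}$$

### 5.1 The Schrödinger operator: part (b)

Put
$$A_0=\frac{(\partial_2m,-\partial_1m)}{2\rho},\qquad V=\frac{\Delta\sqrt\rho}{\sqrt\rho}-|A_0|^2.$$
By (26) and $\rho\ge1$, the functions $A_0,V,B$ are bounded with all their derivatives. Let $A$ be the transverse gauge of $B$, so that $|A(x)|\le|x|/2$.

For $\psi=\sqrt\rho\,u$ with $u=f+ig\in C_c^\infty$, integration by parts gives
$$\langle\psi,\mathcal H_t\psi\rangle=\int\rho\Big(|(-i\nabla-A_0-tA)u|^2-|A_0|^2|u|^2\Big).$$
At $t=0$ this equals $\int\rho|\nabla u|^2-2\int m\,df\wedge dg$, which is nonnegative by (27). For $u=\chi(\cdot/R)$ and general $t$ it equals
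$$\int\rho|\nabla u|^2+t\int m^RB+t^2\int\rho u^2|A|^2=t\int m^RB+O(1+t^2R^4).$$
Taking $t=0$ and $R\to\infty$ gives $E(0)=0$. Choosing $R$ as in (28) gives (4). ∎

### 5.2 The nearest-neighbour matrix: part (a)

Below, $\sum_e$ runs over the nearest-neighbour edges $e=\{x,y\}$, each counted once. For a unit lattice square $S$, let $m_S$ be the value of $m$ at its centre. For an antisymmetric edge function $\tau$, let $(d\tau)_S$ be its counterclockwise sum around $S$.

Let $S^+$ and $S^-$ be the squares to the left and right of the oriented edge $(x,y)$. For a small absolute constant $\kappa>0$, define
$$a_{xy}=\frac{\kappa(m_{S^+}-m_{S^-})}{2\sqrt{\rho_x\rho_y}},\qquad V_x=\sum_{y\sim x}\big(\sqrt{\rho_y/\rho_x}-1\big).$$
For finitely supported $\tau$,
$$2\sum_e\sqrt{\rho_x\rho_y}\,a_{xy}\tau_{xy}=\kappa\sum_Sm_S(d\tau)_S. \tag{29}$$
Let $H(x,x)=4+V_x$, and let $H(x,y)=-1-ia_{xy}$ for $x\sim y$. This kernel is Hermitian and bounded. Its quadratic form is
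$$\mathfrak p(\psi)=q_0(\psi)+2\sum_ea_{xy}\operatorname{Im}(\bar\psi_x\psi_y)+\sum_xV_x|\psi_x|^2,\qquad q_0(\psi)=\sum_e|\psi_x-\psi_y|^2.$$

Let $u$ be finitely supported, and let $f+ig$ be its bilinear interpolation on each square. By Stokes' theorem, the sum of $\operatorname{Im}(\bar u_xu_y)$ around $S$ is $2\int_Sdf\wedge dg$. Hence
$$\mathfrak p(\sqrt\rho\,u)=\sum_e\sqrt{\rho_x\rho_y}\,|u_x-u_y|^2+2\kappa\sum_Sm_S\int_Sdf\wedge dg.$$
On each square, $|m-m_S|\le C\le C\rho$, and the values of $\rho$ are comparable. By (27), the modulus of the last term is at most $C\kappa$ times the first. Fix $\kappa$ so small that $\mathfrak p\ge0$. The same formula gives $\mathfrak p(\psi^R)\le C$, so $E(0)=0$.

Take $t,R$ as in (28) and put $\tau=t\varphi_B$. Then $|\tau|\le C/R$ on the edges meeting the support of $\psi=\psi^R$. As $\psi$ is real, (29) gives
$$\begin{aligned}\langle\psi,H_t\psi\rangle&=\mathfrak p(\psi)+2\sum_e(1-\cos\tau_{xy}+a_{xy}\sin\tau_{xy})\psi_x\psi_y\\&=\kappa t\sum_Sm_S^R\int_SB+O(1)=\kappa t\int m^RB+O(1).\end{aligned}$$
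Now (28) gives (4). ∎

The same failure occurs at the edge of a bounded gap. To see this, decouple the origin from its neighbours and set $H(0,0)=-1$. Then $(-1,0)$ is a gap at $t=0$, and the trial functions are unaffected.

### 5.3 The Harper operator: part (c)

For an antisymmetric edge function $\theta$, put
$$q_\theta(\psi)=\sum_e|\psi_x-e^{i\theta_{xy}}\psi_y|^2.$$
The form of $4+H_t$ is $q_{t\varphi_B}$. On $\mathbb Z^2$ or on a box, $q_\theta$ is determined up to a gauge transformation by the fluxes $(d\theta)_S$ modulo $2\pi$.

**Simulating the potential by a magnetic field.** Fix $R=R_l$. Work on the box $\Gamma=\{-4R,\dots,4R-1\}^2$, using only its internal edges. Construct $a,V,\mathfrak p,\psi^R$ as above from the single pair $\rho=1+\rho^R$, $m=m^R$. Again $\mathfrak p\ge0$, since (24) requires no boundary condition. By (26), we can choose $\sigma=C_0R^{-2/3}$ so that $|a|\le\sigma$ and $|V|\le\sigma^2$. In particular,
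$$q_0(\psi)\le2\mathfrak p(\psi)+C\sigma^2\|\psi\|^2. \tag{30}$$

Partition $\Gamma$ into $2\times2$ blocks of sites. Each block is the vertex set of a square $S$. Put $\theta=a+s$, where $s$ equals a constant $W_S$ on the four counterclockwise edges of each block and vanishes on all edges between blocks. Choose $W_S\in[0,3\sigma]$ so that
$$\sum_{x\in S}\frac12\sum_{y\sim x}\theta_{xy}^2=\sum_{x\in S}(V_x+3\sigma^2). \tag{31}$$
This is possible by continuity. The right side lies in $[8\sigma^2,16\sigma^2]$. The left side involves only $W_S$; it is at most $8\sigma^2$ when $W_S=0$ and at least $16\sigma^2$ when $W_S=3\sigma$.

The summand of $q_\theta$ equals
$$\cos\theta_{xy}\,|\psi_x-\psi_y|^2+(1-\cos\theta_{xy})(|\psi_x|^2+|\psi_y|^2)+2\sin\theta_{xy}\operatorname{Im}(\bar\psi_x\psi_y).$$
Expand to second order in $\theta$. The sum of $\operatorname{Im}(\bar\psi_x\psi_y)$ around a block is unchanged when a constant is added to $\psi$. So the term linear in $s$ is $O(\sigma q_0(\psi))$. By (31), replacing the potential $\frac12\sum_y\theta_{xy}^2$ by $V_x+3\sigma^2$ costs $O(\sigma^2\|\psi\|\,q_0(\psi)^{1/2})$. Using (30) and $\sigma^3\le CR^{-2}$, we obtain
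$$\big|q_\theta(\psi)-\mathfrak p(\psi)-3\sigma^2\|\psi\|^2\big|\le C\sigma\,\mathfrak p(\psi)+CR^{-2}\|\psi\|^2.$$
Consequently, for large $R$,
$$q_\theta\ge3\sigma^2-CR^{-2},\qquad q_\theta(\psi^R)\le3\sigma^2\|\psi^R\|^2+C. \tag{32}$$

Now let $|\tau|\le C/R$ and $|d\tau|\le C/R^2$, and take $\psi=\psi^R$. Taylor expansion gives
$$q_{\theta+\tau}(\psi)-q_\theta(\psi)=2\sum_e(a+s)_{xy}\tau_{xy}\psi_x\psi_y+O(1).$$
In the term containing $s$, replace $\psi_x\psi_y$ on each block by the value of $\psi^2$ at one vertex. By (30), the error is $O(\sigma R^{-1}\|\psi\|q_0(\psi)^{1/2})=O(\sigma^2R)$. What remains is $O(\sigma\|d\tau\|_\infty\|\psi\|^2)=O(\sigma)$. Both are bounded. By (29) and (32),
$$q_{\theta+\tau}(\psi^R)\le3\sigma^2\|\psi^R\|^2+\kappa\sum_Sm_S(d\tau)_S+C. \tag{33}$$

**A single field.** Place the boxes $\Gamma_l$, $l\ge l_0$, disjointly in $\mathbb Z^2$. Translate them by even vectors, so that their blocks belong to one block partition of $\mathbb Z^2$. Let $\theta^l$ and $\sigma_l=C_04^{-l}$ be the data of $\Gamma_l$, and put $t_l=1+1/l$. On the squares of $\Gamma_l$ define
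$$B_S=\frac{(d\theta^l)_S-2\pi\operatorname{sgn}m_S}{t_l},\qquad\operatorname{sgn}0:=1.$$
On all other squares put $B_S=\pi$. Then $|B|\le8$, and $m_SB_S\le-|m_S|$ in each box.

At $t=t_l$, the fluxes in $\Gamma_l$ equal $d\theta^l$ modulo $2\pi$. For $k\ne l$ we have $|t_l-t_k|\ge\frac12\max(k^{-2},l^{-2})$, while $|d\theta^k|\le C4^{-k}$. So every block outside $\Gamma_l$ has flux at distance at least $c\,l^{-2}$ from $2\pi\mathbb Z$.

A four-cycle whose flux is at distance $\delta$ from $2\pi\mathbb Z$ has lowest eigenvalue $2-2\cos(\delta/4)$. For the blocks outside $\Gamma_l$, this is at least $c\,l^{-4}\ge3\sigma_l^2$. Discard all edges that are internal neither to $\Gamma_l$ nor to a block. Then (32) gives
$$4+E(t_l)\ge3\sigma_l^2-CR_l^{-2}.$$

Given a small $\varepsilon>0$, choose $l$ with $1\le\varepsilon R_l^2<64$. At $t=t_l+\varepsilon$, the fluxes in $\Gamma_l$ agree modulo $2\pi$ with those of $\theta^l+\tau$, where $d\tau=\varepsilon B$. In the transverse gauge centred in the box, $|\tau|\le C/R_l$. By (26) and (33),
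$$4+E(t_l+\varepsilon)\le3\sigma_l^2+CR_l^{-2}-c\,\varepsilon\,\ell(R_l).$$
Therefore $E(t_l)-E(t_l+\varepsilon)\ge c\,\omega(\varepsilon)$ for all small $\varepsilon$, with both parameters in $[1,2]$. Replacing $B$ by $B/8$ and $t$ by $8t$ proves (c), with $J=[8,16]$. ∎
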